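\documentclass[aps,prd,nofootinbib,amssymb,eqsecnum,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cL{{\cal L}}
\def\cH{{\cal H}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cK{{\cal K}}
\def\cG{{\cal G}}
\def\tv{\tilde{v}}
\def\tn{\tilde{n}}
\def\tH{\tilde{H}}

\begin{document}

\title{Exact tracker and scaling solutions in DHOST theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For quadratic-order degenerate higher-order scalar-tensor (DHOST) theories with luminal gravitational waves, we find the necessary and sufficient form of the Lagrangian for which the tracker relation $\dot{\phi}/H^p={\rm constant}$ holds exactly on a region of the $(\phi,\dot{\phi})$ plane. We assume neither a constant $\dot{H}/H^2$ nor a separate scaling of each term in the field equations. Exact trackers exist for every $p\neq 0$ and every choice of the DHOST functions, whereas earlier DHOST trackers with $p\neq1$ were approximate. Scaling solutions exist for every non-vanishing matter coupling $Q(\phi)$. A single Lagrangian can have the same tracker for all barotropic fluids only in the Horndeski and Gleyzes-Langlois-Piazza-Vernizzi subclasses, where we also determine its general form. Finally, for shift-symmetric theories without graviton decay, we prove that two families of exact trackers are linear attractors, free of ghost and Laplacian instabilities from the radiation era to the de Sitter future. One family contains the $\Lambda$CDM expansion and all its sufficiently small smooth deformations, including those which cross the phantom divide. This is impossible on the corresponding Horndeski trackers.
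\end{abstract}

\maketitle

\section{Introduction}

The present acceleration of the Universe has motivated a long search for theories which depart from General Relativity on cosmological scales. The most economical ones add a single scalar field $\phi$ to the metric. Horndeski theories \cite{Horndeski} exhaust the case of second-order field equations. They were extended by Gleyzes, Langlois, Piazza and Vernizzi (GLPV) \cite{GLPV}, and then to degenerate higher-order scalar-tensor (DHOST) theories \cite{DHOST}, where a degeneracy of the Lagrangian prevents higher derivatives from exciting an extra mode. If gravitational waves travel at the speed of light, the quadratic-order DHOST Lagrangian retains four free functions $G_2,G_3,B_4,A_3$ of $\phi$ and its kinetic term $X$ \cite{CK}. Forbidding the decay of gravitational waves into dark energy sets $A_3=0$ \cite{Cremi}.

A dark energy model is especially predictive if its solutions converge to a common trajectory, called a tracker. Covariant and extended Galileons have trackers with $\dot{\phi}\propto H^p$, where $H$ is the Hubble rate and $p$ is a constant, and this relation is exact throughout the cosmic history \cite{DT,KY}. In shift-symmetric Horndeski theories the tracker is the branch on which the shift current vanishes \cite{KGB,GM}, and cubic Lagrangians can be reconstructed from a given expansion history \cite{BV,ACN}. On this branch, however, the cubic theories cannot have the dark energy equation of state $w_\phi=-1$, or cross it, without pathologies \cite{BV,Tsuji25}. Models of the crossing suggested by DESI \cite{DESI} have therefore broken the shift symmetry \cite{Tsuji25,CL}.

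In DHOST theories beyond the GLPV class, Crisostomi and Koyama \cite{CK} found that $\dot{\phi}H$ takes different constant values in the matter and de Sitter eras of their model; see also Ref.~\cite{CKLNS}. The work closest to ours is that of Frusciante, Kase, Koyama, Tsujikawa and Vernieri \cite{FKKTV}. They set $A_3=0$, took $\dot{H}/H^2$ to be nearly constant, and required every term in the field density and pressure to scale as $H^{2p}$. Under these assumptions the tracker with $p\neq1$ is exact only for $B_4=0$, and is otherwise an early-time approximation. For scaling solutions they found that the matter coupling must be $Q=1/(\mu_1\phi+\mu_2)$. Later papers studied structure growth on approximate trackers \cite{HKYY}, the late-time evolution of particular models \cite{BLN}, and the stability of scaling fixed points \cite{TSK}. An exact $\Lambda$CDM background is known for stealth solutions, which have constant $X$ \cite{GMM}.

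In this paper, we drop all three assumptions of Ref.~\cite{FKKTV} and solve the tracker problem exactly. Both restrictions found there disappear: the DHOST functions and the coupling $Q(\phi)$ can be chosen freely, and $G_2$ and $G_3$ then follow by quadratures. Outside the GLPV class the result depends on the matter equation of state, and we prove that this dependence cannot be avoided. We also show that the DHOST interaction gives stable shift-symmetric trackers on which $w_\phi$ equals or crosses $-1$.

Section~\ref{sec:back} sets up the background equations. In Sec.~\ref{sec:lag}, we obtain the general Lagrangian and apply it to tracker and scaling solutions. In Sec.~\ref{sec:univ}, we classify the theories whose tracker is common to all fluids. Stability is treated in Sec.~\ref{sec:stab}, and we conclude in Sec.~\ref{sec:con}.

\section{Background equations in DHOST theories}
\label{sec:back}

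We set the reduced Planck mass to 1 and write $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $X=-\phi_\mu\phi^\mu/2$. The action is
\be
{\cal S}=\int d^4x\sqrt{-g}\left[\frac{F}{2}R+G_2-G_3\square\phi
+A_3\,\square\phi\,\phi^\mu\phi_{\mu\nu}\phi^\nu
+A_4\,\phi^\mu\phi_{\mu\rho}\phi^{\rho\nu}\phi_\nu
+A_5(\phi^\mu\phi_{\mu\nu}\phi^\nu)^2\right]+{\cal S}_m\,,
\label{action}
\ee
where $F=1+2B_4>0$ and all couplings are smooth functions of $\phi$ and $X$. A comma denotes a partial derivative. In our conventions the degeneracy conditions \cite{DHOST,CK} read
\be
A_4=-A_3+\frac{(B_{4,X}+XA_3)(3B_{4,X}-XA_3)}{F}\,,\qquad
A_5=-\frac{2A_3(B_{4,X}+XA_3)}{F}\,.
\label{deg}
\ee
The Horndeski and GLPV subclasses are those in which
\be
B_1\equiv\frac{2X(B_{4,X}+XA_3)}{F}
\ee
vanishes.

Matter is a perfect fluid with the Schutz-Sorkin action \cite{SS}. Its energy density $\rho_m(n,\phi)$ depends on the number density $n$, and
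\be
\mu=\rho_{m,n}>0\,,\qquad P_m=n\mu-\rho_m\,,\qquad Q=\rho_{m,\phi}/\rho_m
\ee
are the chemical potential, the pressure and the coupling. A given mixture of dust and radiation counts as one such fluid on the background, since both number densities dilute in the same way.

We take the metric $ds^2=-N^2d\hat{t}^2+a^2d{\bf x}^2$ and denote $N^{-1}d/d\hat{t}=d/dt$ by a dot. We define
\be
H=\frac{\dot{a}}{a}\,,\qquad v=\dot{\phi}>0\,,\qquad
\Theta=H+B_1\frac{\dot{v}}{v}\,,
\ee
and regard the couplings as functions of $\phi$ and $v=\sqrt{2X}$. After an integration by parts, $FR/2$ becomes $-3FH^2-3H\dot{F}$. The terms with $A_{3,4,5}$ sum to $-3A_3v^3H\dot{v}-(A_3+A_4-v^2A_5)v^2\dot{v}^2$. By Eq.~(\ref{deg}), the gravitational action per unit comoving volume is then $\int d\hat{t}\,Na^3\cL$, where \cite{CKLNS}
\be
\cL=G_2+(\dot{v}+3Hv)G_3-3HvF_{,\phi}-3F\Theta^2\,.
\label{Lred}
\ee
We write $\cL_1\simeq\cL_2$ if $\cL_1-\cL_2=\dot{W}+3HW$ for some $W(\phi,v)$. Such a difference is a boundary term, so this symbol involves no approximation.

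The variations with respect to $N$ and $a$ give
\begin{align}
\rho_m&=\cL-H\cL_{,H}-v\cL_{,v}-\dot{v}\cL_{,\dot{v}}
+v\left(\frac{d}{dt}+3H\right)\cL_{,\dot{v}}\,,\label{eqN}\\
P_m&=\frac13\left(\frac{d}{dt}+3H\right)\cL_{,H}-\cL\,,\label{eqa}
\end{align}
and the fluid obeys $\dot{n}=-3Hn$. Because $v\neq0$, the scalar-field equation follows from these three by time-reparametrization invariance. As in Ref.~\cite{FKKTV}, we use
\be
\rho_\phi=3H^2-\rho_m\,,\qquad P_\phi=-2\dot{H}-3H^2-P_m\,,\qquad
w_\phi=\frac{P_\phi}{\rho_\phi}\,,\qquad
\Omega_\phi=\frac{\rho_\phi}{3H^2}=1-\Omega_m\,,\qquad h=-\frac{\dot{H}}{H^2}\,.
\ee

\section{Lagrangian for exact tracker and scaling solutions}
\label{sec:lag}

A single solution constrains the couplings only along a curve in the $(\phi,v)$ plane. To determine a Lagrangian, we ask for a family of solutions which fills an open rectangle ${\cal R}$, possibly unbounded. In a shift-symmetric theory this is no restriction, since the shifts of one solution with $\dot{v}\neq0$ fill a strip.

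On such a family we have
\be
H=\cH(\phi,v)\,,\qquad n=\bar{n}(\phi,v)>0\,,\qquad \dot{v}=\cA(\phi,v)\,,
\label{data}
\ee
with smooth functions $\cH,\bar{n},\cA$. A bar indicates evaluation on Eq.~(\ref{data}); thus $\bar{\rho}=\rho_m(\bar{n},\phi)$ and $\bar{\Theta}=\cH+B_1\cA/v$. Number conservation requires
\be
D\bar{n}=-3\cH\bar{n}\,,\qquad D\equiv v\,\partial_\phi+\cA\,\partial_v\,.
\label{Dn}
\ee
We may prescribe any $\cH$ and any $\bar{n}$ with $\bar{n}_{,v}\neq0$, and Eq.~(\ref{Dn}) then fixes $\cA$. We say that a theory has the \emph{exact tracker} (\ref{data}) if every integral curve of $D$ solves Eqs.~(\ref{eqN}) and (\ref{eqa}). The relation $\dot{\phi}=\alpha H^p$, with constants $\alpha>0$ and $p\neq0$, is the case
\be
\cH=(v/\alpha)^{1/p}\,.
\label{law}
\ee

\subsection{Derivation of the general Lagrangian}

By Eq.~(\ref{Lred}), the combination $\cL+3F(\Theta-\bar{\Theta})^2$ is affine in $H$ and $\dot{v}$. Its term in $\dot{v}$ can be removed by a choice of $W$. Hence every theory (\ref{action}) can be written as
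\be
\cL\simeq 3Hk(\phi,v)+u(\phi,v)-3F(\Theta-\bar{\Theta})^2\,.
\label{split}
\ee
The square and its first derivatives vanish on Eq.~(\ref{data}), so it drops out of the field equations. This is the familiar splitting of the effective field theory of dark energy \cite{EFT}, applied here to a family of backgrounds. Equations (\ref{eqN}) and (\ref{eqa}) become
\be
(1-v\partial_v)u-3\cH v\,k_{,v}=\bar{\rho}\,,\qquad u=Dk-\bar{P}\,.
\label{ku}
\ee
Eliminating $u$ leaves the single condition
\be
(1-v\partial_v)Dk-3\cH v\,k_{,v}=\bar{\rho}+(1-v\partial_v)\bar{P}\,.
\label{master}
\ee

To solve it, we introduce a function $I(\phi,v)$ by
\be
k_{,v}=\bar{n}\,I_{,v}\,,
\label{Idef}
\ee
which fixes $I$ up to a function of $\phi$. Any function $f(\phi,v)$ satisfies
\be
(1-v\partial_v)Df=-v\,D(f_{,v})+(\cA-v\cA_{,v})f_{,v}\,.
\ee
Applying this to $k$ and to $I$, and using Eq.~(\ref{Dn}), we see that the left-hand side of Eq.~(\ref{master}) equals $\bar{n}(1-v\partial_v)DI$. Since $\bar{\rho}+\bar{P}=\bar{n}\bar{\mu}$ and $\bar{P}_{,v}=\bar{n}\bar{\mu}_{,v}$, the right-hand side equals $\bar{n}(1-v\partial_v)\bar{\mu}$. Equation (\ref{master}) therefore says that $(DI-\bar{\mu})/v$ depends only on $\phi$. The freedom left in $I$ removes this function, so that
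\be
DI=\bar{\mu}\,.
\label{DI}
\ee
Thus $I$ is a velocity potential of the fluid, expressed in terms of $\phi$ and $v$.

Away from the tracker we have $\dot{f}-Df=f_{,v}(\dot{v}-\cA)$ for any $f(\phi,v)$. It follows that
\be
3Hk+u\simeq-(\dot{k}-Dk)-\bar{P}=-\bar{n}(\dot{I}-\bar{\mu})-\bar{P}
=\bar{\rho}-\bar{n}\dot{I}\,,
\ee
and Eq.~(\ref{split}) becomes
\be
\boxed{\;\cL\simeq\bar{\rho}-\bar{n}\,\dot{I}
-3F\left(H-\cH+B_1\frac{\dot{v}-\cA}{v}\right)^2.\;}
\label{normal}
\ee
Conversely, let $I$ solve Eq.~(\ref{DI}). Define $k$ by Eq.~(\ref{Idef}) and set $u=Dk-\bar{P}$. The same identities show that Eq.~(\ref{normal}) has the form (\ref{split}) and that both equations (\ref{ku}) hold.

We obtain the covariant couplings by equating Eq.~(\ref{Lred}) to the right-hand side of Eq.~(\ref{normal}) plus $\dot{W}+3HW$. The terms $-3F\Theta^2$ cancel, and the coefficient of $H$ gives $W=vG_3-vF_{,\phi}-2F\bar{\Theta}$. The coefficient of $\dot{v}$ and the remaining terms give
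\begin{align}
vG_{3,v}&=\bar{n}I_{,v}-\frac{6FB_1\bar{\Theta}}{v}
+\left(2F\bar{\Theta}+vF_{,\phi}\right)_{,v}\,,\label{G3}\\
G_2&=\bar{\rho}-\bar{n}vI_{,\phi}-3F\bar{\Theta}^2
+v\left(vG_3-vF_{,\phi}-2F\bar{\Theta}\right)_{,\phi}\,.\label{G2}
\end{align}

This establishes our main result. \emph{The theory (\ref{action}) has the exact tracker (\ref{data}) if and only if $G_2$ and $G_3$ obey Eqs.~(\ref{G3}) and (\ref{G2}) for some solution $I$ of Eq.~(\ref{DI}). No condition is placed on $B_4$, $A_3$ or $Q$.} Equation (\ref{DI}) can always be integrated locally, because $D$ vanishes nowhere. In the two applications below we solve it globally.

\subsection{Tracker solutions for $Q=0$}
\label{sec:tracker}

We impose Eq.~(\ref{law}) and prescribe an arbitrary modified Friedmann equation
\be
3H^2=\rho_m+\rho_\phi(H)\,,\qquad
\omega\equiv\frac{1}{6H}\frac{d\rho_\phi}{dH}<1\,.
\label{Fried}
\ee
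This determines $\bar{n}(v)$, and Eq.~(\ref{Dn}) gives
\be
\cA=-ph\cH v\,,\qquad h=\frac{\bar{\rho}+\bar{P}}{2\cH^2(1-\omega)}\,,\qquad
\bar{\Theta}=\cH(1-phB_1)\,,
\label{hdef}
\ee
so that $h>0$ is a known function of $v$. Equation (\ref{DI}) is solved by $I=\int\bar{\mu}\,dv/\cA$. For any $B_4(X)$ and $A_3(X)$, we obtain the shift-symmetric couplings
\be
G_2=\bar{\rho}-3F\bar{\Theta}^2\,,\qquad
v^2G_{3,v}=-\frac{2}{p}(1-\omega)\cH-6FB_1\bar{\Theta}+2v\left(F\bar{\Theta}\right)_{,v}\,.
\label{Gshift}
\ee
In this theory, $\dot{\phi}=\alpha H^p$ and Eq.~(\ref{Fried}) hold at all times along the tracker, including the transitions between eras.

As an example, we take $A_3=0$, $p<1$, and the power laws of Ref.~\cite{FKKTV},
\be
\rho_\phi=-c_2X\propto H^{2p}\,,\qquad
B_4=\epsilon\,\Omega_\phi\propto X^{(p-1)/p}\,.
\label{power}
\ee
Here $c_2<0$ and $\epsilon>-1/2$ are constants, and $\Omega_\phi$ stands for the function $-c_2X/(3\cH^2)$. Then $\omega=p\Omega_\phi$ and $pB_1=-2(1-p)\epsilon\Omega_\phi/F$, so that
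\be
G_2=c_2X\left[1+2\epsilon+4(1-p)\epsilon h
+\frac{4(1-p)^2\epsilon^2h^2\Omega_\phi}{1+2\epsilon\Omega_\phi}\right]\,,\qquad
h=\frac{3(1+w_m)(1-\Omega_\phi)}{2(1-p\Omega_\phi)}\,,
\ee
where $w_m=\bar{P}/\bar{\rho}$. The continuity equation for $\rho_\phi$ yields
\be
w_\phi=-1+\frac23\,ph
\ee
exactly, for all $0<\Omega_\phi<1$ and for every $\epsilon$. When $\epsilon=0$, Eq.~(\ref{Gshift}) gives the known Horndeski couplings $G_2\propto X$ and $G_3\propto X^{(p-1)/(2p)}$. When $\epsilon\neq0$ and $w_m$ is constant, these monomials are the leading terms as $\Omega_\phi\to0$. Keeping only them produces the approximate tracker of Ref.~\cite{FKKTV}.

\subsection{Scaling solutions for arbitrary $Q(\phi)$}

Let $Q(\phi)$ be any smooth function without zeros, and let $\psi=\int Q\,d\phi$. A fluid with constant $w_m>-1$ has $\rho_m\propto e^{\psi}n^{1+w_m}$. We choose
\be
\cH=\frac{Q(\phi)\,v}{\gamma}\,,\qquad \bar{\rho}=3\Omega_m\cH^2\,,
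\ee
where $0<\Omega_m<1$ and $\gamma$ are constants, and $\gamma$ has the sign of $Q$. Since $\dot{\psi}=\gamma H$, number conservation gives $2h=3(1+w_m)-\gamma$. Hence $\Omega_\phi$ and $w_\phi$ are constant.

The quantity $\bar{\mu}/\cH\propto\cH/\bar{n}$ satisfies $D(\bar{\mu}/\cH)=(3-h)\bar{\mu}$. Equation (\ref{DI}) is therefore solved by
\be
I=\frac{\bar{\mu}}{(3-h)\cH}\quad(h\neq3)\,,\qquad\quad
I=\frac{\bar{\mu}\,\psi}{\gamma\cH}\quad(h=3)\,.
\ee
Equations (\ref{G3}) and (\ref{G2}) now give a theory with exact scaling solutions for any $Q(\phi)$, $B_4(\phi,X)$ and $A_3(\phi,X)$. The form $Q=1/(\mu_1\phi+\mu_2)$ found in Refs.~\cite{FKNT,FKKTV} is thus needed only if each term is to scale separately. This agrees with the observation, made for k-essence in Ref.~\cite{AQTW}, that the redefinition $\phi\to\psi$ makes any such coupling constant.

\section{Trackers common to all fluids}
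\label{sec:univ}

For $B_1\neq0$, the couplings (\ref{Gshift}) depend on the matter equation of state through $h$. The Galileon tracker, in contrast, is the same for every fluid. We now find all theories with this stronger property. We take $Q=0$ and the law (\ref{law}), but assume neither shift symmetry nor a common Friedmann equation.

Write $\cL\simeq3Hk+u-3F\Theta^2$, with new functions $k(\phi,v)$ and $u(\phi,v)$. Equations (\ref{eqN}) and (\ref{eqa}) are equivalent to
\begin{align}
\rho_m-3B_1P_m&=3(F+vF_{,v}-3FB_1)\Theta^2-3v(k_{,v}+2FB_{1,\phi})\Theta
+(1+3B_1)u-vu_{,v}-3B_1vk_{,\phi}\,,\label{con1}\\
P_m&=-2F\dot{\Theta}-2\dot{F}\Theta-6FH\Theta+3F\Theta^2+\dot{k}-u\,.\label{con2}
\end{align}
We differentiate Eq.~(\ref{con1}), eliminate $\dot{\Theta}$ by Eq.~(\ref{con2}), and use $\dot{\rho}_m=-3H(\rho_m+P_m)$ and $\dot{P}_m=c_m^2\dot{\rho}_m$, where $c_m^2=dP_m/d\rho_m$. Together with Eq.~(\ref{con1}), this gives two algebraic relations among
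\be
(\phi,\,v,\,\dot{v},\,H,\,\rho_m,\,P_m,\,c_m^2)\,.
\ee

We call a solution of these relations a \emph{regular state} if $\rho_m+P_m>0$ and their Jacobian with respect to $(H,\dot{v})$ is nonzero. Near such a state, each fluid gives a closed first-order system for $(\phi,v,\rho_m)$. Its solutions also obey Eq.~(\ref{con2}), because regularity makes the $\Theta$ derivative of Eq.~(\ref{con1}) nonzero. We call the tracker \emph{universal} if two conditions hold:
\begin{itemize}
\item Every point of ${\cal R}$ admits a regular state with $H=\cH(v)$.
\item For every barotropic fluid, a solution starting from any such state keeps $H=\cH(v)$ for a finite time.
\end{itemize}

Suppose that the tracker is universal and that $B_1\neq0$ at some point. Start two fluids from the same regular state with $H=\cH$ at that point, giving them different values of $dc_m^2/d\rho_m$. Both solutions have $\Theta=\cH(v)+B_1\dot{v}/v$, so Eq.~(\ref{con2}) expresses $\ddot{v}$ as the same function of $(\phi,v,\dot{v},P_m)$ for both. Since the initial values of $P_m$ and $\dot{P}_m$ agree, so do those of $\ddot{v}$ and $\dddot{v}$. The continuity equation shows that the values of $\ddot{\rho}_m$ agree as well. Differentiating Eq.~(\ref{con1}) twice, we conclude that $B_1\ddot{P}_m$ is the same for the two fluids. However,
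\be
\ddot{P}_m=c_m^2\ddot{\rho}_m+\frac{dc_m^2}{d\rho_m}\dot{\rho}_m^2
\ee
differs between them, as $\dot{\rho}_m\neq0$. This contradiction shows that $B_1=0$ throughout ${\cal R}$.

We may now take $\cL=3Hk+u-3FH^2$, and Eq.~(\ref{con1}) contains neither $P_m$ nor $\dot{v}$. A small change of $P_m$ at fixed $(\phi,v,\rho_m)$ therefore gives another regular state with $H=\cH$. It must change $\dot{v}$, because on the tracker Eq.~(\ref{con2}) expresses $P_m$ in terms of $(\phi,v,\dot{v})$. The scalar-field equation on the tracker is
\be
j_{,v}\dot{v}+vj_{,\phi}+3\cH j=\cL_{,\phi}\big|_{H=\cH}\,,\qquad
j(\phi,v)\equiv\cL_{,v}\big|_{H=\cH}\,.
\label{jeq}
\ee
It holds for more than one value of $\dot{v}$, so $j_{,v}=0$. Subtracting $\dot{W}+3HW$ with $W=\int j\,d\phi$ sets $j=0$. Equation (\ref{jeq}) then gives $\cL_{,\phi}=0$ at $H=\cH$.

Consequently $\cL(\phi,v,\cH(v))$ is a function $\ell(\cH)$ of $\cH$ alone. Differentiating it with respect to $v$ and using $j=0$ gives $\cL_{,H}=\ell_{,\cH}$ at $H=\cH$. As $\cL$ is quadratic in $H$, we arrive at the following result. \emph{A universal tracker requires}
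\be
B_1=0\,,\qquad
\cL\simeq\ell(\cH)+\ell_{,\cH}(\cH)\,(H-\cH)-3F(\phi,X)\,(H-\cH)^2\,.
\label{universal}
\ee

Conversely, take the theory (\ref{universal}) with any $F$ and with $\ell_{,\cH\cH}\neq0$. At $H=\cH$, Eq.~(\ref{eqN}) reads $\rho_m=\ell-\cH\ell_{,\cH}$, and Eq.~(\ref{eqa}) reads $3(\rho_m+P_m)=\ell_{,\cH\cH}\dot{H}$. The second follows from the first by the continuity equation, so the tracker exists for every fluid. This accounts for the exact GLPV tracker noticed in Ref.~\cite{CK}. For $A_3=0$, the condition $B_1=0$ leaves Horndeski theories with two free functions, $\ell(\cH)$ and $F(\phi)$.

\section{Stability of exact trackers}
\label{sec:stab}

We now study the theories (\ref{Gshift}) with $A_3=0$, which satisfy both gravitational-wave conditions of Ref.~\cite{FKKTV}. Tensor perturbations are luminal and ghost-free since $F>0$. A prime denotes $d/d\ln a$, and we set
\be
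\sigma=pB_1=\frac12\frac{d\ln F}{d\ln H}\,,\qquad \zeta=3c_m^2\,,
\ee
where $c_m^2$ refers to the total matter. Equation (\ref{hdef}) implies $h'/h=2h-3-\zeta+\omega'/(1-\omega)$. With $v'=-phv$, the second of Eqs.~(\ref{Gshift}) becomes $v^2G_{3,v}=-2FH\Delta/p$, where
\begin{align}
\Delta&=\frac{1-\omega}{F}-(1-\sigma)(1-h\sigma)-\frac{(h\sigma)'}{h}\nonumber\\
&=\frac{1-\omega}{F}-1+(4+\zeta-h-h\sigma)\sigma-\sigma'-\frac{\sigma\omega'}{1-\omega}\,.
\label{Delta}
\end{align}

\subsection{Derivation of the stability conditions}

For $\sigma\neq p$, the transformation $\tilde{g}_{\mu\nu}=Fg_{\mu\nu}$ is invertible. It leads to the cubic Horndeski Lagrangian $\tilde{R}/2+\tilde{G}_2-\tilde{G}_3\tilde{\square}\phi$ \cite{Cremi}, with $\tilde{G}_2=G_2/F^2$ and $d\tilde{G}_3=dG_3/F$. The background quantities become
\be
\tilde{a}=\sqrt{F}\,a\,,\qquad d\tilde{t}=\sqrt{F}\,dt\,,\qquad
\tv=\frac{v}{\sqrt{F}}\,,\qquad \tH=\frac{H(1-h\sigma)}{\sqrt{F}}\,.
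\ee
The matter density $\tilde{\rho}_m=F^{-2}\rho_m(F^{3/2}\tn)$ now depends on $\tv$ as well as on $\tn\propto\tilde{a}^{-3}$. We define
\be
U(\tv,\tn)=\tilde{G}_2-\tilde{\rho}_m\,,\qquad
\kappa=\tv\,\tilde{G}_{3,\tv}=\frac{2H\cB}{v}\,,\qquad
\cB\equiv\frac{\Delta}{\sigma-p}\,.
\ee
The Friedmann and scalar-field equations in this frame are
\be
3\tH^2=\tv J-U\,,\qquad J\equiv U_{,\tv}+3\tH\kappa\propto\tilde{a}^{-3}\,.
\label{current}
\ee
The first of Eqs.~(\ref{Gshift}) states that $U=-3\tH^2$. Thus the tracker has $J=0$.

We use the following known result for cubic Horndeski theories \cite{KGB,KYY}. Once the Ricci tensor is eliminated from the scalar-field equation by the Einstein equations, the principal part of the equation for $\delta\phi$ is $q_t\,\partial_{\tilde{t}}^2-q_s\nabla^2/\tilde{a}^2$, with
\be
q_t=U_{,\tv\tv}+3\tH\kappa_{,\tv}+\frac32\kappa^2\,,\qquad
q_s=\frac{1}{\tv}\left(U_{,\tv}+4\tH\kappa+\frac{d\kappa}{d\tilde{t}}\right)-\frac12\kappa^2\,.
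\label{qts}
\ee
In those references matter does not couple to $\phi$, so only $\tilde{G}_2$ contributes to the derivatives of $U$.

In our case the fluids mix kinetically with $\phi$, as in Refs.~\cite{KMM,CKLNS}. We treat each matter component separately. Its sound waves are described by a potential $\chi_i$ with the Lagrangian $\Pi_i(\tv,\tilde{\mu}_i)=\tn_i\tilde{\mu}_i-\tilde{\rho}_i$, the Legendre transform of $\tilde{\rho}_i$, where $\tilde{\mu}_i^2=-(\tilde{\nabla}\chi_i)^2$. The stress tensor of $\Pi_i$ contains only first derivatives, so eliminating the Ricci tensor produces no new second derivatives.

Expanding $\Pi_i$ to second order adds its Hessian in $(\tv,\tilde{\mu}_i)$ to the kinetic matrix of $(\delta\phi,\delta\chi_i)$. It adds only the diagonal entries $\Pi_{i,\tv}/\tv$ and $\tn_i/\tilde{\mu}_i>0$ to the gradient matrix. The Legendre transform obeys
\be
\Pi_{i,\tv}=-\tilde{\rho}_{i,\tv}\,,\qquad
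\Pi_{i,\tilde{\mu}\tilde{\mu}}=\frac{\tn_i}{\tilde{\mu}_ic_i^2}\,,\qquad
\Pi_{i,\tv\tv}-\frac{\Pi_{i,\tv\tilde{\mu}}^2}{\Pi_{i,\tilde{\mu}\tilde{\mu}}}
=-\tilde{\rho}_{i,\tv\tv}\,,
\ee
where $c_i^2>0$ is the squared sound speed, and dust is the limit $c_i^2\to0^+$. Hence, with $U=\tilde{G}_2-\tilde{\rho}_m$, the quantity $q_s$ is the scalar entry of the gradient matrix, and $q_t$ is the Schur complement of the fluid block in the kinetic matrix. Both matrices are positive definite if and only if $q_t>0$ and $q_s>0$.

These coefficients simplify on the tracker. Differentiating $J=0$ gives
\be
\left(q_t-\tfrac32\kappa^2\right)\tv'+3\kappa\tH'+U_{,\tv\tn}\,\tn'=0\,,
\ee
in which
\begin{align}
\tv'&=h(\sigma-p)\tv\,, &
\tH'&=\frac{hH}{\sqrt{F}}\left(\Delta-\frac{1-\omega}{F}\right)\,,\nonumber\\
\tn'&=-3(1-h\sigma)\tn\,, &
\tv\tn\,U_{,\tv\tn}&=-\frac{2hH^2(1-\omega)(1-\zeta)\sigma}{F^2(\sigma-p)}\,.
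\end{align}
The last relation follows from $\partial\tilde{\rho}_m/\partial\ln\sqrt{F}=-(\rho_m-3P_m)/F^2$ and Eq.~(\ref{hdef}). Solving for $q_t$, and inserting $U_{,\tv}=-3\tH\kappa$ into $q_s$, we find
\be
q_t=\frac{6H^2(1-\omega)}{Fv^2(\sigma-p)^2}\,\cK\,,\qquad
q_s=\frac{2H^2}{v^2}\,\cG\,.
\ee
Ghost and Laplacian instabilities are therefore absent if
\begin{align}
\cK&\equiv\Delta-(1-\zeta)\,\sigma(1-h\sigma)>0\,,\label{K}\\
\cG&\equiv\cB'+\left[1-(1-p+\sigma)h-\cB\right]\cB>0\,.\label{G}
\end{align}

In the Horndeski case $F=1$, we have $\cK=-\omega$. Since $\rho_\phi+P_\phi=2hH^2\omega$, the kinetic coefficient then vanishes at $w_\phi=-1$ and is negative on the non-phantom side. This is the obstruction discussed in Refs.~\cite{BV,Tsuji25}.

Next we consider homogeneous deviations from the tracker. Linearizing Eq.~(\ref{current}) at fixed $\tilde{a}$ and $\tn$ gives
\be
6\tH\delta\tH=\tv\,\delta J+3\tH\kappa\,\delta\tv\,,\qquad
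\delta J=\left(q_t-\tfrac32\kappa^2\right)\delta\tv+3\kappa\,\delta\tH\,.
\ee
With $\delta J=C/\tilde{a}^3$ for a constant $C$, the solution is
\be
\frac{\delta\tv}{\tv}=\frac{C(\sigma-p)^2}{6(1-\omega)}
\left(1-\frac{\cB}{1-h\sigma}\right)\frac{v}{a^3H^2\cK}\,.
\label{attr}
\ee
In both models below, the factor multiplying $v/(a^3H^2\cK)$ is bounded.

From now on, matter consists of dust and radiation, with densities $\rho_d$ and $\rho_r$. Then
\be
\zeta=\frac{4\rho_r}{3\rho_d+4\rho_r}\in[0,1]\,,\qquad
\zeta'=-\zeta(1-\zeta)\,,\qquad
h=\frac{6(1-\Omega_\phi)}{(4-\zeta)(1-\omega)}\,.
\label{mix}
\ee
The couplings (\ref{Gshift}) are smooth on the open range of $X$ visited by the tracker. With radiation they need not be smooth at the de Sitter end point, which is reached only as $t\to\infty$. The functions $\cK$ and $\cG$ nevertheless have positive limits there, as we now show.

\subsection{Power-law dark energy}
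\label{sec:power}

We return to the model (\ref{power}), with any $p<0$. Here $\Omega_\phi'=2(1-p)h\Omega_\phi$ and $\sigma=-2(1-p)\epsilon\Omega_\phi/F$. For small $|\epsilon|$, the ratios $\cK/\Omega_\phi$ and $\cG/\Omega_\phi$ are smooth functions of $\epsilon$ and of $(\Omega_\phi,\zeta)\in[0,1]^2$. At $\epsilon=0$ we have $\cB=\Omega_\phi$ and
\be
\frac{\cK}{\Omega_\phi}=-p\,,\qquad
\frac{\cG}{\Omega_\phi}=1-\Omega_\phi+(1-p)h\,.
\ee
For $p=-1$, these reproduce the cubic Galileon expressions given in Ref.~\cite{Tsuji25}.

The first ratio is positive, and by compactness it remains so for small $\epsilon$. The second is positive except on the edge $\Omega_\phi=1$, where it vanishes. On this edge $h=\sigma'=\omega'=0$, and Eqs.~(\ref{Delta}) and (\ref{G}) give
\be
\cB=1-\frac{2(1-p)(4+\zeta)}{|p|}\,\epsilon+{\cal O}(\epsilon^2)\,,\qquad
\frac{\partial\cG}{\partial\epsilon}\bigg|_{\epsilon=0}
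=\frac{2(1-p)}{|p|}\left[4+\zeta+\zeta(1-\zeta)\right]>0\,.
\ee
Thus $\cG$ increases with $\epsilon$ in a neighborhood of the edge, starting from a non-negative value. On the compact complement of that neighborhood, $\cG/\Omega_\phi$ has a positive minimum at $\epsilon=0$. Hence $\cG/\Omega_\phi>0$ on the whole square for small $\epsilon>0$. Moreover, the deviation (\ref{attr}) is bounded by a multiple of $a^{-3}H^{|p|}$, which decreases to zero.

We conclude that, \emph{for every $p<0$ and all sufficiently small $\epsilon>0$, the exact tracker (\ref{power}) is a linear attractor and is free of ghost and Laplacian instabilities at all times.} The DHOST term also makes the de Sitter sound speed nonzero, whereas it vanishes at $\epsilon=0$.

\subsection{$\Lambda$CDM expansion and phantom-divide crossing}
\label{sec:cross}

Let $-1\leq p<0$ and $y=H_*^2/\cH^2\propto X^{-1/p}$, where $H_*$ is the final de Sitter rate. We choose
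\be
\rho_\phi=3H_*^2\left[1+\epsilon f(y)\right]\,,\qquad
F=\exp\left(-2\epsilon\,y^{5/6}\right)\,,\qquad \epsilon>0\,,
\label{model2}
\ee
where $f$ is any smooth function on $[0,1]$ with
\be
f(1)=0\,,\qquad |f_{,y}|\,,\ |f_{,yy}|\,,\ |f_{,yyy}|\leq3\,.
\label{fcon}
\ee
It follows that
\be
y'=2hy\,,\qquad \Omega_\phi=y(1+\epsilon f)\,,\qquad
\omega=-\epsilon y^2f_{,y}\,,\qquad \sigma=\frac53\,\epsilon\,y^{5/6}\,.
\ee
For $\epsilon<1/3$ we have $\omega<1$ and $1-\Omega_\phi\geq(1-3\epsilon)(1-y)$. Hence $y$ grows from 0 in the radiation era to 1 in the asymptotic future.

Substitution into Eqs.~(\ref{Delta}), (\ref{K}) and (\ref{G}) gives
\begin{align}
\frac{\Delta}{\epsilon y^{5/6}}&=d+{\cal O}(\epsilon)\,,\qquad
d\equiv\frac{26}{3}+\frac53\zeta-\frac{40}{9}h+y^{7/6}f_{,y}\,,\\
\frac{\cK}{\epsilon y^{5/6}}&=d-\frac53(1-\zeta)+{\cal O}(\epsilon)\,,\label{K2}\\
\frac{|p|\,\cG}{\epsilon y^{5/6}}&=d'+\left[1+\left(p+\frac23\right)h\right]d+{\cal O}(\epsilon)\,.\label{G2b}
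\end{align}
In the leading terms, $h$ and the prime are evaluated at $\epsilon=0$. The remainders are uniform in time and in $f$. Indeed, the prime acts as $2hy\,\partial_y-\zeta(1-\zeta)\partial_\zeta$. The left-hand sides are therefore smooth functions of $\epsilon$ and of $(y^{1/6},\zeta,f,f_{,y},f_{,yy},f_{,yyy})$, and these variables range over a compact set.

It remains to bound the leading terms. At $\epsilon=0$ we have $h=6(1-y)/(4-\zeta)$. Since $3/2\leq6/(4-\zeta)\leq(3+\zeta)/2$ on $[0,1]$,
\be
0\leq h\leq\frac{3+\zeta}{2}-\frac32y\leq2\,,\qquad
h'=-\frac{h\left[12y+\zeta(1-\zeta)\right]}{4-\zeta}\leq-3hy\,.
\ee
Equation (\ref{fcon}) gives $|y^{7/6}f_{,y}|\leq3y$ and $|(y^{7/6}f_{,y})'|\leq13hy$. Together with $\zeta'\geq-1/4$, these bounds imply
\be
d\geq2-\frac59\zeta\geq\frac{13}{9}\,,\qquad
d'\geq-\frac{5}{12}+\left(\frac{40}{3}-13\right)hy\geq-\frac{5}{12}\,.
\ee
The square bracket in Eq.~(\ref{G2b}) is at least $1-h/3\geq1/3$. The leading terms of Eqs.~(\ref{K2}) and (\ref{G2b}) are thus bounded below by
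\be
\frac13\qquad{\rm and}\qquad\frac{13}{27}-\frac{5}{12}=\frac{7}{108}\,,
\ee
respectively. Finally, the deviation (\ref{attr}) is bounded by a multiple of $a^{-3}H^{p-1/3}$. The logarithmic derivative of this function is $(1/3-p)h-3\leq-1/3+{\cal O}(\epsilon)$, so it decays throughout the evolution.

We have thus proved that, \emph{for each $-1\leq p<0$, there is an $\epsilon_0>0$ such that, for all $0<\epsilon<\epsilon_0$ and all $f$ obeying Eq.~(\ref{fcon}), the exact tracker (\ref{model2}) is a linear attractor and is free of ghost and Laplacian instabilities at all times.} The result covers a whole $C^3$ neighborhood of the cosmological constant among the functions $\rho_\phi(y)$ with the same $H_*$. The equation of state is
\be
w_\phi=-1-\frac{2\epsilon hyf_{,y}}{3(1+\epsilon f)}\,,
\ee
and two cases deserve mention.
\begin{itemize}
\item (a) $f=0$.

The expansion is exactly that of $\Lambda$CDM with radiation. The kinetic term $X$ evolves in time, and both $q_t$ and $q_s$ are strictly positive.

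\item (b) $f=(1-y)(1+y-2y_c)$ with $0<y_c<1$.

Here $f_{,y}=2(y_c-y)$, so Eq.~(\ref{fcon}) holds. Dark energy passes from $w_\phi<-1$ to $w_\phi>-1$ at the freely chosen epoch $H=H_*/\sqrt{y_c}$. The shift symmetry is exact, and all matter is minimally coupled to $g_{\mu\nu}$.
\end{itemize}

\section{Conclusions}
\label{sec:con}

We determined which quadratic-order DHOST theories with luminal gravitational waves admit a given exact tracker. The answer, found in Sec.~\ref{sec:lag}, is the Lagrangian (\ref{normal}), whose covariant couplings are Eqs.~(\ref{G3}) and (\ref{G2}). It leaves $B_4$, $A_3$ and $Q$ arbitrary. It completes the approximate trackers of Ref.~\cite{FKKTV} to solutions with $w_\phi=-1+2ph/3$ at all times, and it provides scaling solutions for any non-vanishing $Q(\phi)$.

In Sec.~\ref{sec:univ}, we showed that a tracker common to all barotropic fluids requires $B_1=0$ and the form (\ref{universal}). Beyond the GLPV class, the Lagrangian of an exact tracker must therefore be adapted to the matter content. In our examples, $G_2$ and $G_3$ depend on the relative amount of dust and radiation.

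In Sec.~\ref{sec:stab}, we reduced the small-scale stability of the shift-symmetric trackers with $A_3=0$ to the inequalities (\ref{K}) and (\ref{G}). We proved them over the whole cosmic history for two families of models. The second family shows that the obstruction to crossing $w_\phi=-1$ on shift-symmetric Horndeski trackers does not extend to DHOST theories, even when graviton decay is forbidden.

The results of Secs.~\ref{sec:lag} and \ref{sec:univ} hold for DHOST couplings of any size. The stability proofs for the two families require a sufficiently small $\epsilon$, and we have not computed the largest allowed value. It remains open whether the crossing can be as large as current data suggest. To decide this, one should combine Eqs.~(\ref{K}) and (\ref{G}) with the growth of structure and with local tests of gravity, which strongly constrain $B_1$ when $A_3=0$ \cite{local}.

\end{document}
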